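\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Conf}{Conf}

\title[A sliding puzzle model for chromatic homology]{A sliding puzzle model for chromatic homology and the detection of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
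Chromatic homology lifts the chromatic polynomial to a bigraded homology theory, one for each graded commutative algebra. Examples show that it can be stronger than the polynomial. In this paper, we describe its degree zero part, over algebras defined by edge ideals, by a sliding puzzle played on the graph. The unit of the algebra is the blank. We use the model to prove two detection theorems over a single graded algebra $\U$. First, the ranks of the homology groups determine almost every graph, and almost every $d$-regular graph for $d\geq 6$. This is the homological form of a conjecture of Bollob\'as, Pebody and Riordan. Second, as a $\U$-module, the homology determines every $3$-connected graph that is planar, triangle-free or prime.
\end{abstract}

\maketitle

\section{Introduction}

The chromatic polynomial $P(G,\lambda)$, which Birkhoff devised as an approach to the four-color problem, records how many proper colorings a graph $G$ has with $\lambda$ colors. How much of $G$ can be recovered from these numbers is an old question. All trees on $n$ vertices have the same polynomial. So do the exponentially many planar triangulations on $n$ vertices that arise from $K_4$ by repeatedly inserting a vertex into a face. Bollob\'as, Pebody and Riordan \cite{BPR} conjectured that almost every graph is nevertheless determined by its chromatic polynomial. As far as we know, this remains open.

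Helme-Guizon and Rong \cite{HR1,HR2} attached to each graded commutative algebra $\A$ a homology theory $H^{\A}_{*,*}(G)$ whose graded Euler characteristic is an evaluation of $P(G,\lambda)$. The first problem posed in \cite{HR1} asks what these groups measure. The usual coefficients are the algebras $\A_m=\Z[x]/\langle x^m\rangle$. Over $\A_2$ the homology is determined by the polynomial \cite{CCR,LS}. Over $\A_3$ it separates some graphs with equal Tutte polynomials, as shown by Pabiniak, Przytycki and Sazdanovi\'c \cite{PPS} and by Sazdanovi\'c and Scofield \cite{SS}. The earlier separation results known to us are of this kind: they compare particular pairs or families of graphs. Some hypothesis on the graph is unavoidable, since no unital algebra separates two trees of the same size \cite{HR2}.

We construct one graded commutative algebra $\U$ (Definition~\ref{def:U}) whose homology determines large classes of graphs among all graphs. It is unital and free of finite rank in each degree, as required in \cite{HR2}. Our main theorem is the Bollob\'as--Pebody--Riordan statement with the polynomial replaced by the homology.

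\begin{theorem}[Chromatic homology determines almost all graphs]\label{thm:main}
Let $G$ be the binomial random graph $G(n,p)$ with $0<p<1$ fixed, or a uniformly random $d$-regular graph on $n$ vertices with $d\geq 6$ fixed. With probability tending to $1$ as $n\to\infty$, every graph $G'$ such that
\begin{equation}\label{eq:ranks}
\rank H^{\U}_{i,j}(G')=\rank H^{\U}_{i,j}(G)\qquad\text{for all } i,j
\end{equation}
is isomorphic to $G$.
\end{theorem}

It follows from a deterministic criterion. For $k\geq1$, call a graph $X$ with at least $k+9$ vertices \emph{$k$-robust} if, for every set $S$ of at most $k+2$ vertices, $X-S$ has a non-bipartite component that misses at most one vertex of $X-S$.

\begin{theorem}\label{thm:robust}
Let $G$ be a $k$-robust graph of maximum degree at most $k$ in which any two vertices have at least three common non-neighbors. Then every graph $G'$ satisfying \eqref{eq:ranks} is isomorphic to $G$.
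\end{theorem}

Eastwood and Huggett \cite{EH} categorified the chromatic polynomial in another way, using the space $\Conf_G(M)$ of maps from $V(G)$ to a manifold $M$ that send adjacent vertices to distinct points. The criterion carries over to their theory.

\begin{corollary}\label{cor:conf}
For each $n$ there is a closed oriented manifold $M$ with the following property. If $G$ and $G'$ have $n$ vertices, $G$ is as in Theorem~\ref{thm:robust}, and $\Conf_G(M)$ and $\Conf_{G'}(M)$ have the same Betti numbers, then $G'\cong G$.
\end{corollary}

As in Khovanov homology, a base point gives a module structure. We write $H^{\U}_{*,*}(G,r)$ for the homology regarded as a bigraded $\U$-module by means of the vertex $r$. With this structure, much less connectivity is needed. A set $Q$ of vertices is \emph{homogeneous} if each vertex outside $Q$ is adjacent to all of $Q$ or to none of it. A graph is \emph{prime} if it has no homogeneous set with $1<|Q|<|V(G)|$. Let $\theta_0$ be the hexagon with one more vertex joined to two opposite corners.

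\begin{theorem}[Detection by the module structure]\label{thm:based}
Let $r$ be a vertex of $G$ of degree at least two such that
\begin{enumerate}
\item $G-r$ is $2$-connected and is neither a cycle nor $\theta_0$, and
\item every homogeneous set of $G$ that avoids $r$ induces a complete multipartite graph.
\end{enumerate}
If $G'$ is any graph and $H^{\U}_{*,*}(G',r')\cong H^{\U}_{*,*}(G,r)$, then there is an isomorphism $G'\to G$ taking $r'$ to $r$.
\end{theorem}

\begin{corollary}\label{cor:planar}
The conclusion of Theorem~\ref{thm:based} holds whenever $r$ is a vertex of minimum degree and $G$ is a $3$-connected graph that is planar, triangle-free or prime.
\end{corollary}

In particular, the module structure tells apart all the triangulations of the first paragraph.

Our starting point is the spanning tree model of Banerjee, Chakraborty, Das and Paul \cite{BCDP}. Its differential counts alternating paths along which the label $1$ travels through a rooted tree. We let this label travel along every edge and give the other vertices distinct labels. It then becomes the blank of a generalized $15$-puzzle, to which Wilson's theorem \cite{Wil} applies. The remaining relations exchange two labels whose product is nonzero. These are the moves of the friends-and-strangers graphs of Defant and Kravitz \cite{DK}, whose isolated vertices are graph embeddings; see also \cite{ADK}. The idea of testing two graphs against each other goes back to Lov\'asz \cite{Lov}. For a reconstruction of trees from cup products in graph configuration spaces, see Walters \cite{Wal}.

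The algebra $\U$ is not finitely generated, although a subalgebra of finite rank suffices for each number of vertices. Our theorems do not settle the conjecture of \cite{BPR} for the polynomial itself, or its analogue over $\A_m$. We also do not know whether hypothesis (2) of Theorem~\ref{thm:based} can be dropped.

Section~2 collects the facts we need about chromatic homology and sliding puzzles. The model is set up in Section~3. Section~4 contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:robust} and of Corollary~\ref{cor:conf}. Section~5 treats the module structure.

\section*{Notation and conventions}

\begin{itemize}
\setlength{\itemsep}{4pt}
\item The graphs $G$, $G'$ and $X$ are finite and simple, and $n$ is their number of vertices. The graph $Y$, which defines an algebra, may have loops.
\item $X-S$ is obtained by deleting the vertices in $S$. A \emph{non-neighbor} of $v$ is a vertex other than $v$ that is not adjacent to $v$. Edgeless graphs count as complete multipartite.
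\item $\tau_{uv}$ is the transposition of $u$ and $v$. Maps are composed from right to left.
\item $\Emb(X,Y)$ is the set of \emph{embeddings}, that is, bijections $V(X)\to V(Y)$ that send edges to edges.
\item Gradings are written as subscripts, although the differential raises the homological degree.
\end{itemize}

\section{Background}

\subsection{A review of chromatic homology}
Let $\A$ be a graded commutative ring with unit, free of finite rank in each degree, with a homogeneous basis. An \emph{enhanced state} of $X$ is a spanning subgraph with a basis element attached to each component. The group $C^{\A}_{i,j}(X)$ is freely generated by the enhanced states with $i$ edges and total degree $j$. The differential is a signed sum over the ways of adding an edge, and it multiplies the labels of two components when they merge \cite{HR2}. In particular,
\begin{equation}\label{eq:H0}
H^{\A}_{0,*}(X)=\bigcap_{uv\in E(X)}\ker\mu_{uv}\ \subseteq\ \A^{\otimes V(X)},
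\end{equation}
where $\mu_{uv}$ multiplies the factors at $u$ and $v$. Each $\mu_{uv}$ is a ring homomorphism, so \eqref{eq:H0} is an ideal. By \cite{HR2},
\begin{equation}\label{eq:euler}
\sum_{i,j}(-1)^iq^j\rank H^{\A}_{i,j}(X)=P\bigl(X,h_{\A}(q)\bigr),
\end{equation}
where $h_{\A}$ is the Hilbert series of $\A$. If $h_{\A}$ is not constant, its powers are linearly independent. The ranks then determine $P(X,\lambda)$, and hence the numbers of vertices and edges of $X$.

Given a vertex $x$, multiplying the label of the component containing $x$ by an element of $\A$ is a chain map. This defines the module $H^{\A}_{*,*}(X,x)$; compare \cite{PPS,Prz}.

\subsection{Sliding puzzles on graphs}
Place distinct labels on the vertices of a graph $B$, and call one of them the blank. A \emph{slide} exchanges the blank with the label on an adjacent vertex. Let $c(B)$ be the number of classes of arrangements under sequences of slides. We call $B$ a \emph{Wilson graph} if it is $2$-connected and is neither a cycle nor $\theta_0$. Such a graph has at least four vertices, and at least five if it is bipartite.

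\begin{theorem}[Wilson \cite{Wil}]\label{thm:wilson}
A Wilson graph $B$ has $c(B)=1$ if it is not bipartite and $c(B)=2$ if it is. Moreover, $c(\theta_0)=6$.
\end{theorem}

A cycle on $m$ vertices has $c=(m-2)!$, one class for each cyclic order of the non-blank labels. Every slide is a transposition. Hence, on a bipartite graph, two arrangements with the blank at the same vertex lie in different classes if they differ by an odd permutation.

\section{Sliding puzzle model for chromatic homology}

We first attach an algebra to every graph and assemble these algebras into $\U$. We then write \eqref{eq:H0} as a system of puzzle moves.

\subsection{The algebra of a graph}
Let $Y$ be a graph, possibly infinite, whose vertices we call \emph{tiles}. Put
\[
\A_Y=\Z[V(Y)]\big/\bigl\langle\, ab \text{ for } ab\in E(Y),\ \text{all monomials of degree three}\,\bigr\rangle .
\]
A loop at $a$ imposes $a^2=0$. A basis of $\A_Y$ consists of the \emph{blank} $1$, the tiles, and the \emph{double tiles} $ab$ with $ab\notin E(Y)$.

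\begin{definition}\label{def:U}
Let $R$ be the disjoint union of countably infinitely many copies of every finite graph, loops allowed. Enumerate its vertices as $a_1,a_2,\dots$. Then $\U$ is the algebra $\A_R$ graded by $\deg a_i=i!$.
\end{definition}

The \emph{weight} of an enhanced state over $\A_Y$ is the function $w$ that counts the occurrences of each tile in its labels. The differential preserves weights. We only use weights whose total $|w|=\sum_a w(a)$ equals $n=|V(X)|$. A \emph{state} will mean an enhanced state with no edges. It is a labeling of the vertices of $X$, and it has as many blanks as double tiles.

Let $Z^w_Y(X)$ be the part of weight $w$ in $H^{\A_Y}_{0,*}(X)\otimes\Q$. We regard its elements as functions on states and call them \emph{cocycles}. For a tile $r$ and a vertex $x$, let
\[
Z^w_{Y,r}(X,x)\subseteq Z^w_Y(X)
\]
consist of the cocycles supported on states whose label at $x$ is either $r$ or a double tile.

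\begin{lemma}\label{lem:weights}
If \eqref{eq:ranks} holds, then $G$ and $G'$ have the same numbers of vertices and edges, and $\dim Z^w_Y(G)=\dim Z^w_Y(G')$ for all finite $Y$ and all $w$. If $H^{\U}_{*,*}(G,x)\cong H^{\U}_{*,*}(G',x')$, then also $\dim Z^w_{Y,r}(G,x)=\dim Z^w_{Y,r}(G',x')$ for every tile $r$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:euler}. Fix a tile $r$ and add to $Y$ a new vertex $y$ adjacent only to $r$. Choose an induced copy of the resulting graph in $R$ whose vertices all have index greater than $2n$. Put $j=\sum_i w(a_i)\,i!$.

Consider an enhanced state over $\U$ of degree $j$ and weight $w'$. It has at most $n$ labels, so $|w'|\leq 2n$. Suppose $w'\neq w$, and let $i$ be the largest index at which they differ. If $i>2n$, this index changes the degree by at least $i!$, while the smaller indices change it by at most $2n\,(i-1)!<i!$. If $i\leq 2n$, then $w'\geq w$ everywhere and the degree exceeds $j$. Both cases are impossible. Thus $Z^w_Y(X)=H^{\U}_{0,j}(X)\otimes\Q$ for every $X$ on $n$ vertices.

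Multiplication by $y$ at $x$ kills the states whose label at $x$ is $r$ or a double tile. It sends the other states to distinct basis elements. So its kernel on $Z^w_Y(X)$ is $Z^w_{Y,r}(X,x)$.
\end{proof}

\subsection{Combinatorial form of the cocycle condition}
Suppose that no label $a^2$ can occur in weight $w$. Fix an edge $uv$ of $X$ and the labels on all other vertices, and display only the labels at $u$ and $v$. By \eqref{eq:H0}, a function $t$ on states is a cocycle if and only if, for all such choices,
\begin{align}
t(1,1)&=0, \tag{R0}\label{R0}\\
t(a,1)+t(1,a)&=0 &&\text{for every tile } a, \tag{R1}\label{R1}\\
t(a,b)+t(b,a)+t(ab,1)+t(1,ab)&=0 &&\text{for all distinct non-adjacent tiles } a,b. \tag{R2}\label{R2}
\end{align}
Relation \eqref{R1} says that sliding a blank past a tile changes the sign of $t$.

\begin{lemma}\label{lem:blanks}
Let $X$ be connected. If a cocycle vanishes on all states with exactly one blank, then it vanishes on all states with at least one blank.
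\end{lemma}

\begin{proof}
Let $m\geq2$, and suppose that $t$ vanishes on states with $m-1$ blanks. By \eqref{R1} and \eqref{R2}, on states with $m$ blanks a blank slides past tiles and double tiles alike, at the cost of a sign. Bring two blanks together and apply \eqref{R0}.
\end{proof}

Now let $Y$ be simple with $n$ vertices and let $w$ be identically $1$. In this case we omit $w$ from the notation. The states without blanks are the bijections $\sigma\colon V(X)\to V(Y)$. Order both vertex sets, so that $\sgn(\sigma)$ is defined. For non-adjacent tiles $a\neq b$, let $\sigma^{ab}$ be the state obtained from $\sigma$ by replacing $a$ with $ab$ and $b$ with $1$. Every state with one blank has this form. Put
\[
\hat t(\sigma)=\sgn(\sigma)\,t(\sigma),\qquad \hat t_{ab}(\sigma)=\sgn(\sigma)\,t(\sigma^{ab}).
\]
A \emph{move} is a passage from $\sigma$ to $\sigma\tau_{uv}$, where $uv$ is an edge of $X$ and the tiles $\sigma(u)$ and $\sigma(v)$ are not adjacent in $Y$. The embeddings are exactly the bijections that admit no move.

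\begin{lemma}\label{lem:model}
Let $t\in Z_Y(X)$, and let $a\neq b$ be non-adjacent tiles.
\begin{enumerate}
\item On the bijections with $\sigma(v)=a$, the function $\hat t_{ab}$ is constant on each class of the puzzle on $X-v$ with blank $b$.
\item The function $\hat t+\hat t_{ab}$ is unchanged by every move that exchanges $a$ and $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
These are \eqref{R1} and \eqref{R2}, multiplied by $\sgn(\sigma)$.
\end{proof}

\subsection{Computations}

\begin{example}[Standard cocycles]\label{ex:standard}
Each embedding $\sigma$, viewed as a single state, is a cocycle $\delta_\sigma\in Z_Y(X)$, because the labels on every edge multiply to zero.

Let $K_n$ be the complete graph on $V(X)$. Then $Z_Y(K_n)\subseteq Z_Y(X)$. An alternating tensor is killed by every $\mu_{uv}$, so $Z_Y(K_n)$ contains
\[
\eta_{ab}=\sum_\sigma\sgn(\sigma)\,\sigma^{ab}.
\]
Next, take the alternating tensor $\sum_\sigma\sgn(\sigma)\sigma$ with the tile $b$ replaced by $1$ throughout, and multiply it by $b$ at the vertex $v$. Since \eqref{eq:H0} is an ideal, the result $\omega_{v,b}$ lies in $Z_Y(K_n)$. We have $\hat\omega_{v,b}(\sigma)=1$ if $\sigma(v)=b$, and $\hat\omega_{v,b}(\sigma)=0$ otherwise. Hence every function
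\begin{equation}\label{eq:linear}
\sigma\longmapsto\sum_{b}f_b\bigl(\sigma^{-1}(b)\bigr),\qquad f_b\colon V(X)\to\Q,
\end{equation}
and in particular every constant, equals $\hat t$ for some $t\in Z_Y(K_n)$.
\end{example}

\begin{example}[One missing edge]\label{ex:oneedge}
Let $Y$ be the complete graph on $n$ tiles with one edge $ra$ removed, and let $(X,x)$ be arbitrary. A cocycle in $Z_{Y,r}(X,x)$ is supported on the bijections with $r$ at $x$ and on the states with $ra$ at $x$. On the latter, \eqref{R1} leaves one free parameter for each class of the puzzle on $X-x$. Relation \eqref{R2} then prescribes $t$ on the bijections that have $a$ next to $x$. There are no other conditions, so
\begin{equation}\label{eq:oneedge}
\dim Z_{Y,r}(X,x)=(n-1-\deg x)\,(n-2)!+c(X-x).
\end{equation}
\end{example}

\section{Ranks of chromatic homology and their applications}

We show that robustness can be read off from the ranks. We then show that on a robust graph one rank counts embeddings.

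\subsection{Robust graphs}
Say that $S$ \emph{splits} $X$ if the vertices of $X-S$ can be divided into two sets, each of size at least two, with no edge between them. When $X-S$ has at least four vertices, $S$ fails to split $X$ exactly when some component of $X-S$ misses at most one vertex. In particular, no set of at most $k+2$ vertices splits a $k$-robust graph.

\begin{lemma}\label{lem:block}
Let $X$ be $k$-robust.
\begin{enumerate}
\item If $|S|\leq k$, then $X-S$ has at most one vertex of degree less than two, which we call \emph{exceptional}. The other vertices of $X-S$ induce a non-bipartite Wilson graph $B(S)$ with at least eight vertices.
\item If $X$ has at most $kn/2$ edges, then its minimum degree is at least three.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The graph $X-S$ has at least nine vertices. If two of them had degree less than two, we could add at most two vertices to $S$ and split off that pair. So the set $L$ of such vertices has at most one element. Put $B=X-S-L$.

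Let $v\in B$. By robustness, $B-v$ is connected apart from at most one isolated vertex $z$. If $z$ exists, its degree in $X-S$ is at least two, so $L=\{u\}$ and the neighbors of $z$ in $X-S$ are $u$ and $v$. Then $S\cup\{v\}$ splits off $\{u,z\}$, which is impossible. Thus $B$ is $2$-connected.

An odd cycle of $X-S$ avoids $L$, so $B$ is not bipartite. It is too large to be $\theta_0$. If $B$ were a cycle, we could choose two consecutive vertices not adjacent to $L$, and split them off by adding their two neighbors on the cycle to $S$.

(2) Suppose $\deg u\leq2$. Since $(n-1)(k+1)>kn$, some vertex $v\neq u$ has degree at most $k$. The neighbors of $u$ and $v$ outside $\{u,v\}$ number at most $k+2$, and they split $X$.
\end{proof}

Consequently, if $X$ is $k$-robust with minimum degree at least three, then $X$ and all the graphs $X-v$ are non-bipartite Wilson graphs.

Let $Y_0$ have three tiles $\alpha,\beta,\gamma$, a loop at each, and the edges $\alpha\gamma$ and $\beta\gamma$. Its only double tile is $\alpha\beta$. Let $W_k$ be the set of weights with $w(\alpha)\geq2$, $w(\beta)\geq2$ and $w(\gamma)\leq k+2$.

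\begin{proposition}\label{prop:transfer}
Let $X$ have at least $k+9$ vertices.
\begin{enumerate}
\item If $X$ is $k$-robust with minimum degree at least three, then $Z^w_{Y_0}(X)=0$ for all $w\in W_k$.
\item If $Z^w_{Y_0}(X)=0$ for all $w\in W_k$, then $X$ is $k$-robust.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $t$ be a cocycle. Consider a state with one blank and with $\alpha\beta$ at $v$. Two of its $n-2$ single tiles are equal. By Wilson's theorem on $X-v$, some sequence of slides exchanges these two and restores everything else. It has odd length, so \eqref{R1} shows that $t$ vanishes on the state. By Lemma~\ref{lem:blanks}, $t$ is supported on states without blanks. By \eqref{R2}, it changes sign when $\alpha$ and $\beta$ are exchanged across an edge.

Take a state without blanks, and let $S$ be the set of vertices labeled $\gamma$. The large component of $X-S$ carries both $\alpha$ and $\beta$, and exchanges can rearrange its labels arbitrarily. It contains a cycle of odd length $\ell$. Arrange that the vertices labeled $\alpha$ on this cycle form an arc of $h$ vertices, with $0<h<\ell$. Move the leading $\alpha$ forward past the $\ell-h$ copies of $\beta$. Then advance each of the $h$ copies of $\alpha$ by one step. These $\ell$ exchanges restore the state, so $t$ vanishes on it. Hence $t=0$.

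(2) Suppose that $S$, with $|S|\leq k+2$, violates robustness. Label $S$ by $\gamma$. If $S$ splits $X$, label the two sides by $\alpha$ and $\beta$. This single state is a cocycle with weight in $W_k$.

Otherwise a component $K$ of $X-S$ misses at most one vertex and is bipartite. Let $K_0$ be one of its color classes. For each two-element set $U\subset V(K)$, label $U$ by $\alpha$ and the rest of $X-S$ by $\beta$, and give this state the coefficient $(-1)^{|U\cap K_0|}$. Exchanging $\alpha$ and $\beta$ across an edge changes this sign. So the sum is a nonzero cocycle with weight in $W_k$.
\end{proof}

\subsection{Counting embeddings}

\begin{theorem}\label{thm:count}
Let $X$ be a $k$-robust graph on $n$ vertices with minimum degree at least three. Let $Y$ be a simple graph on $n$ vertices, of maximum degree at most $k$, in which any two vertices have at least three common non-neighbors. Then
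\[
\dim Z_Y(X)=\dim Z_Y(K_n)+|\Emb(X,Y)|.
\]
\end{theorem}

We keep these hypotheses throughout the subsection. Let $t\in Z_Y(X)$. Each $X-v$ is a non-bipartite Wilson graph, so Lemma~\ref{lem:model}(1) gives functions $\psi_{ab}\colon V(X)\to\Q$ with $\hat t_{ab}(\sigma)=\psi_{ab}(\sigma^{-1}(a))$. By Lemma~\ref{lem:model}(2), a move with $\sigma(u)=a$ and $\sigma(v)=b$ has \emph{jump}
\begin{equation}\label{eq:jump}
\hat t(\sigma)-\hat t(\sigma\tau_{uv})=\psi_{ab}(v)-\psi_{ab}(u).
\end{equation}
The jump does not depend on the positions of the other tiles.

Fix a tile $r$. Let $N$ be its set of neighbors in $Y$, and let $O$ be its set of non-neighbors. Then $|N|\leq k$ and $|O|\geq8$. For each $b\in N$, choose $o_b\in O$ not adjacent to $b$. The pairs $(r,o)$ for $o\in O$, together with the pairs $(o_b,b)$ for $b\in N$, form a spanning tree $T_r$ of the complement of $Y$. Call a bijection \emph{$r$-open} if it admits a move involving $r$.

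\begin{lemma}[Fundamental lemma]\label{lem:fund}
Suppose that every move exchanging a pair in $T_r$ has jump zero. Then $\hat t$ is constant on the $r$-open bijections.
\end{lemma}

\begin{proof}
Let $\pi\colon N\to V(X)$ be an injection with image $S$. Let $\Omega_\pi$ be the set of $r$-open bijections that place the tiles of $N$ according to $\pi$. Among the bijections with this placement, they are the ones in which $r$ is not on an isolated vertex of $X-S$. Inside $X-S$ the tile $r$ acts as a blank, and its slides have jump zero. Wilson's theorem on $B(S)$ therefore gives:
\begin{itemize}
\item[$(*)$] $\hat t$ takes equal values on two elements of $\Omega_\pi$ that have $r$ in $B(S)$ and agree outside $B(S)$.
\end{itemize}

\smallskip
\noindent\textbf{(1) The function $\hat t$ is constant on $\Omega_\pi$.}
If $X-S$ has no exceptional vertex, this is $(*)$. Otherwise let $u$ be the exceptional vertex. If $r$ is at $u$, then $u$ is not isolated and one slide brings $r$ into $B(S)$. So we may assume that $r$ is in $B(S)$. By $(*)$, the value of $\hat t$ then depends only on the tile at $u$. We must compare two tiles $c\neq c'$ of $O$ in this role.

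Since $u$ has degree at least three in $X$, it has a neighbor $s\in S$. Let $b\in N$ be the tile at $s$. The vertex $s$ has a neighbor $s'\in B(S)$ that is not adjacent to $u$. Indeed, otherwise $S\setminus\{s\}$, together with the at most one neighbor of $u$ in $B(S)$, would split off $\{u,s\}$. Let $\pi'$ be obtained from $\pi$ by placing $b$ at $s'$, and let $S'$ be its image. The degree of $u$ in $X-S'$ is one more than its degree in $X-S$.

The tiles $r$ and $b$ have three common non-neighbors, so we can choose $o\in O\setminus\{c,c'\}$ not adjacent to $b$. Choose distinct vertices $z,z'\in B(S)\cap B(S')$; this intersection has at least six vertices. Let $\sigma\in\Omega_\pi$ have $r$ at $z$, $o$ at $s'$, $c$ at $u$ and $c'$ at $z'$. Let $\sigma'$ be the same bijection with $c$ and $c'$ interchanged. In both, make the move that exchanges $b$ and $o$. By \eqref{eq:jump} the two jumps are equal. So it is enough to show that $\hat t$ takes equal values on the two results, which lie in $\Omega_{\pi'}$.

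If $u$ has degree one in $X-S$, then $u\in B(S')$ and this follows from $(*)$ for $\pi'$. That proves (1) for every placement whose exceptional vertex has degree one. If $u$ has degree zero in $X-S$, then it is the exceptional vertex of $X-S'$ and has degree one there. The case just proved then applies to $\pi'$.

\smallskip
\noindent\textbf{(2) The constant does not depend on $\pi$.}
Suppose that $\pi'$ is obtained by shifting one tile $b\in N$ from $s$ to an adjacent vertex $s'\notin S$. Take $\sigma\in\Omega_\pi$ with $o_b$ at $s'$ and $r$ in $B(S)\cap B(S')$. Exchanging $b$ and $o_b$ has jump zero and leads into $\Omega_{\pi'}$. So $\pi$ and $\pi'$ have the same constant.

Any two placements are joined by such shifts. To see this, extend them to bijections and apply Wilson's theorem to $X$ itself with blank $r$. Each slide either preserves the placement of $N$ or shifts one of its tiles.
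\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We show that the cocycles $\delta_\sigma$, for $\sigma\in\Emb(X,Y)$, form a basis of $Z_Y(X)/Z_Y(K_n)$.

Suppose that a linear combination $t$ of them lies in $Z_Y(K_n)$. It vanishes on states with blanks. Relation \eqref{R2} for $K_n$ then makes $\hat t$ invariant under the exchange of any two non-adjacent tiles, wherever they lie. These exchanges generate the symmetric group, because $T_r$ is a spanning tree. So $\hat t$ is constant. Some bijection is not an embedding, and hence $t=0$.

Now let $t\in Z_Y(X)$ be arbitrary. Since $T_r$ is a tree, there are functions $f_b$ with $f_b-f_a=\psi_{ab}$ for each pair $(a,b)$ of $T_r$. On moves exchanging these pairs, the function \eqref{eq:linear} has the same jumps as $\hat t$. By Example~\ref{ex:standard}, we may subtract an element of $Z_Y(K_n)$ and assume that these jumps vanish. By Lemma~\ref{lem:fund}, after subtracting a constant as well, $\hat t$ vanishes on all $r$-open bijections.

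We claim that every jump is now zero. The pairs containing $r$ belong to $T_r$. Let $a,b\neq r$ be non-adjacent, and let $uv$ be an edge of $X$. Place $a$ at $u$ and $b$ at $v$. Place $r$ and a tile of $O\setminus\{a,b\}$ on an edge disjoint from $uv$. Such a bijection is $r$-open before and after $a$ and $b$ are exchanged. So $\psi_{ab}(u)=\psi_{ab}(v)$ by \eqref{eq:jump}, which proves the claim.

Lemma~\ref{lem:fund} now applies to every tile $r'\neq r$. Some bijection is both $r$-open and $r'$-open: place $r$ and $r'$ on two disjoint edges, each with one of its non-neighbors. Hence $\hat t$ vanishes on all $r'$-open bijections. It is therefore supported on embeddings. After subtracting a combination of the $\delta_\sigma$, we have $\hat t=0$.

By \eqref{eq:jump} and the connectedness of $X$, each $\psi_{ab}$ is constant. Subtract a multiple of $\eta_{ab}$ for each double tile $ab$. Then $t$ vanishes on all states with at most one blank, and $t=0$ by Lemma~\ref{lem:blanks}.
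\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
By Lemma~\ref{lem:weights}, $G$ and $G'$ have the same number $n$ of vertices and the same number of edges, which is at most $kn/2$. By Lemma~\ref{lem:block}(2), $G$ has minimum degree at least three. Proposition~\ref{prop:transfer} and Lemma~\ref{lem:weights} show that $G'$ is $k$-robust, so it too has minimum degree at least three. Apply Theorem~\ref{thm:count} with $Y=G$ to both graphs. Using Lemma~\ref{lem:weights} again, we obtain
\[
|\Emb(G',G)|=|\Emb(G,G)|\geq1 .
\]
An embedding between graphs with equally many edges is an isomorphism.
\end{proof}

\subsection{Random graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check the hypotheses of Theorem~\ref{thm:robust} with $k$ equal to the maximum degree. All assertions about $G$ hold with probability tending to $1$. Let $S$ be any set of at most $k+2$ vertices.

First consider $G(n,p)$. By Chernoff's inequality, $k=(p+o(1))n$ and every pair of vertices has $((1-p)^2+o(1))n$ common non-neighbors. By a union bound, for each fixed $\varepsilon>0$, any two disjoint sets of at least $\varepsilon n$ vertices are joined by an edge. Suppose that $S$ splits $G$. Each side consists of common non-neighbors of two vertices of the other, and together the sides have at least $(1-p-o(1))n$ vertices. So each side has at least $(p(1-p)-o(1))n$ vertices, a contradiction. The large component of $G-S$ is not bipartite, because $G$ has no independent set of linear size.

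Now let $G$ be random $d$-regular, so that $k=d$. The condition on non-neighbors holds for large $n$. By Friedman's theorem \cite{Fri}, all eigenvalues but the largest have absolute value at most $2\sqrt{d-1}+o(1)$. The usual eigenvalue bounds give a constant $\varepsilon>0$ with two properties. At least $\varepsilon|U|$ edges leave every set $U$ with $|U|\leq n/2$, and every independent set has at most $(1/2-\varepsilon)n$ vertices. We also use that, for each fixed $h$, no set of at most $h$ vertices spans more edges than it has vertices \cite{Wor}.

Suppose that $S$ splits $G$. Let $U$ be the smaller side, and let it span $e(U)$ edges. At most $d(d+2)$ edges leave $U$, so $|U|$ is bounded in terms of $d$. Counting the edges that meet $U$, all of which lie in $U\cup S$, gives
\[
d|U|-e(U)\leq |U|+|S|.
\]
If $|U|=2$, then $|S|\geq 2d-3$. If $|U|\geq3$, then $e(U)\leq|U|$ and $|S|\geq3d-6$. For $d\geq6$ both bounds exceed $d+2$, a contradiction. The bound on independent sets shows that the large component of $G-S$ is not bipartite.
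\end{proof}

\subsection{Graph configuration spaces}

\begin{proof}[Proof of Corollary~\ref{cor:conf}]
Let $Y$ be the disjoint union of $Y_0$ and all simple graphs on $n$ vertices. Give its $i$-th tile the degree $L(2n+1)^i$, where $L>\binom n2+1$ is even. On an $n$-vertex graph, the degree of an enhanced state then determines its weight. The proof of Theorem~\ref{thm:robust} therefore needs only the ranks of the homology over $\A_Y$.

A finite-dimensional graded-commutative $\Q$-algebra that is $\Q$ in degree zero and vanishes in degree one is the rational cohomology ring of a finite complex \cite{Sul}. Choose such a complex $K$ for $\A_Y\otimes\Q$. Let $M$ be the boundary of a regular neighborhood of $K$ in $\mathbb R^{D+1}$. By Lefschetz duality, the ring $H^*(M;\Q)$ agrees with $\A_Y\otimes\Q$ in degrees below $D-\dim K$.

Baranovsky and Sazdanovi\'c \cite[Theorem~1]{BS} construct a spectral sequence whose first page is the chromatic complex of $X$ over $H^*(M;\Q)$. In total degree $m$ it converges to
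\[
H^m\bigl(M^n,\,M^n\setminus\Conf_X(M);\Q\bigr)\cong H_{Dn-m}(\Conf_X(M);\Q).
\]
For $j<D-\dim K$, its second page is $H^{\A_Y}_{i,j}(X)\otimes\Q$. This vanishes unless $0\leq i\leq\binom n2$ and $L$ divides $j$. A later differential lowers $j$ by a positive amount less than $L$, so none affects the terms with $j+L<D-\dim K$. These terms also lie in distinct total degrees. The algebra $\A_Y$ has finite rank, so for large $D$ the Betti numbers of $\Conf_X(M)$ determine the ranks of all the groups $H^{\A_Y}_{i,j}(X)$.
\end{proof}

\section{The module structure of chromatic homology and its applications}

Call $(X,x)$ \emph{admissible} if $\deg x\geq2$ and $X-x$ is a Wilson graph. Then $X$ is $2$-connected and $n\geq5$.

\subsection{Eliminating the blank}

\begin{lemma}\label{lem:admissible}
Suppose that $(G,r)$ is admissible and $H^{\U}_{*,*}(G',r')\cong H^{\U}_{*,*}(G,r)$. Then $(G',r')$ is admissible, and $G'-r'$ is bipartite if and only if $G-r$ is.
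\end{lemma}

\begin{proof}
Put $B=G'-r'$. By Lemma~\ref{lem:weights} and \eqref{eq:oneedge}, we have $c(B)\equiv c(G-r)$ modulo $(n-2)!$, and $c(G-r)\in\{1,2\}$.

Suppose that $B$ is disconnected. Fix the component containing the blank and a vertex outside it. The label on that vertex never changes, and by symmetry each of the $n-2$ non-blank labels accounts for equally many classes. So $n-2$ divides $c(B)$. This is impossible, since $n-2\geq3$.

Hence $B$ is connected, and $1\leq c(B)\leq(n-2)!$. It follows that $c(B)=c(G-r)$, and then $\deg r'=\deg r$ by \eqref{eq:oneedge}. Suppose that $B$ has a cut vertex. Whenever the blank returns to that vertex, each component of its complement carries the same set of labels as before. This gives $c(B)\geq n-2\geq3$, which is false. Also $B\not\cong\theta_0$, since $c(\theta_0)=6$. If $B$ is a cycle, then $(n-3)!\leq2$, so $n=5$ and $c(B)=2$. But then $G-r$ would be a bipartite Wilson graph on four vertices. Thus $B$ is a Wilson graph, and the last claim follows from Theorem~\ref{thm:wilson}.
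\end{proof}

Let $F_{Y,r}(X,x)\subseteq Z_{Y,r}(X,x)$ be the subspace of cocycles supported on bijections.

\begin{proposition}\label{prop:noblank}
Let $(X,x)$ be admissible, and let $Y$ be a simple graph on $n$ vertices with a tile $r$. If $X-x$ is bipartite, assume that $Y-r$ is too. Then
\[
Z_{Y,r}(X,x)=
\begin{cases}
F_{Y,r}(X,x)\oplus\Q\,\omega_{x,r} & \text{if $r$ has a non-neighbor in $Y$},\\
F_{Y,r}(X,x) & \text{otherwise}.
\end{cases}
\]
\end{proposition}

\begin{proof}
Let $t\in Z_{Y,r}(X,x)$. Consider a state with one blank and a double tile $ab$, where $a,b\neq r$. If $ab$ is at a vertex $v\neq x$, slide the blank to $x$ within $X-v$. The support condition shows that $t$ vanishes on the state. If $ab$ is at $x$, slide the blank to a neighbor of $x$ and apply \eqref{R2}. The other three terms have $a$, $b$ or $1$ at $x$, so again $t$ vanishes. If $r$ has no non-neighbor, Lemma~\ref{lem:blanks} finishes the proof.

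Let $a$ be a non-neighbor of $r$. By the support condition, $\hat t_{ra}(\sigma)=0$ unless $\sigma(x)=r$. We claim that $\hat t_{ra}$ takes a single value $c_a$ on the bijections with $\sigma(x)=r$. If $X-x$ is not bipartite, this follows from Lemma~\ref{lem:model}(1) and Wilson's theorem.

If $X-x$ is bipartite, there are two classes to compare. The graph $Y-\{r,a\}$ is bipartite with at least four vertices, so it has two non-adjacent tiles $b,b'$. Take $\sigma$ with $r$ at $x$ and with $b,b'$ on an edge $uv$. Apply \eqref{R2} to $\sigma^{ra}$ at this edge. Two of the four terms have two blanks. In one of them the double tiles are at $x$ and $u$, and in the other they are at $x$ and $v$. The graphs $X-\{x,u\}$ and $X-\{x,v\}$ are connected, so these terms vanish by \eqref{R1} and \eqref{R0}. What remains is $\hat t_{ra}(\sigma)=\hat t_{ra}(\sigma\tau_{uv})$. These two bijections lie in different classes, which proves the claim.

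By Lemma~\ref{lem:model}(2), $\hat t(\sigma)=-c_a$ whenever $r$ is at $x$ and $a$ is next to $x$. Since $\deg x\geq2$, two non-neighbors of $r$ can be placed next to $x$ at once. So all the $c_a$ are equal. The cocycle $\omega_{x,r}$ lies in $Z_{Y,r}(X,x)$, and its common value is $-1$. Thus exactly one cocycle in $t+\Q\,\omega_{x,r}$ vanishes on all states with one blank. By Lemma~\ref{lem:blanks}, it lies in $F_{Y,r}(X,x)$.
\end{proof}

\subsection{Twins}
Let $Y$ be simple with $n$ vertices. Two tiles other than $r$ are \emph{twins} if they have the same set of neighbors. In particular, twins are not adjacent. Let $\Lambda$ be the group generated by the transpositions of twins. It acts on $\A_Y$ by automorphisms, and hence on $Z_{Y,r}(X,x)$.

\begin{lemma}\label{lem:twins}
There is a weight $w$ such that $Z_{Y,r}(X,x)^\Lambda\cong Z^w_{Y,r}(X,x)$ for every $(X,x)$ on $n$ vertices.
\end{lemma}

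\begin{proof}
Choose a representative in each $\Lambda$-orbit of tiles. Let $w$ assign to each representative the size of its orbit, and zero to the other tiles. Sending each tile to its representative defines an endomorphism of $\A_Y$ that takes basis elements to basis elements. The induced chain map identifies the $\Lambda$-orbits of enhanced states of weight $1$ with the enhanced states of weight $w$. It respects the condition on the label at $x$. Over $\Q$, taking coinvariants is exact and agrees with taking invariants. The claim follows.
\end{proof}

\subsection{Recovering the graph}
Call a set of bijections $V(X)\to V(Y)$ \emph{closed} if it is stable under moves. By \eqref{R2}, a cocycle supported on bijections changes sign under each move. So its support is closed.

\begin{lemma}\label{lem:closed}
\leavevmode
\begin{enumerate}
\item If $\Sigma'$ is a closed set of bijections from $X_1$ to $X_2$, and $\Sigma$ is one from $X_2$ to $X_3$, then the set of composites $\Sigma\Sigma'$ is closed.
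\item Let $\Gamma$ be a closed group of bijections from $G$ to itself. Write $a\approx b$ if $a=b$ or $\tau_{ab}\in\Gamma$. Then $\approx$ is an equivalence relation whose classes are homogeneous.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\sigma\sigma'$ sends an edge $uv$ to a non-edge. If $\sigma'$ already does so, then $\sigma'\tau_{uv}\in\Sigma'$. Otherwise $\sigma'$ sends $uv$ to an edge $u'v'$, and $\sigma\tau_{u'v'}\in\Sigma$. Since $\sigma\tau_{u'v'}\sigma'=\sigma\sigma'\tau_{uv}$, in both cases $\sigma\sigma'\tau_{uv}\in\Sigma\Sigma'$.

(2) Transitivity follows from $\tau_{ac}=\tau_{ab}\tau_{bc}\tau_{ab}$. Let $a\approx b$ be distinct, and let $c\not\approx a$ be adjacent to $a$. If $c$ is not adjacent to $b$, then $\tau_{ab}$ sends the edge $ac$ to a non-edge. Closedness gives $\tau_{ab}\tau_{ac}\in\Gamma$, and so $a\approx c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:based}]
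By Lemmas~\ref{lem:weights} and~\ref{lem:admissible}, the graphs have the same numbers of vertices and edges. Moreover, Proposition~\ref{prop:noblank} applies with either of $(G,r)$ and $(G',r')$ in either role.

First take $Y=G'$. The space $F_{G',r'}(G',r')$ contains $\delta_{\mathrm{id}}$. By Lemma~\ref{lem:weights} and Proposition~\ref{prop:noblank}, $F_{G',r'}(G,r)$ has the same dimension, so it is nonzero. The support of a nonzero element is a nonempty closed set $\Sigma'$ of bijections from $G$ to $G'$ taking $r$ to $r'$.

Next take $Y=G$. The space $F_{G,r}(G,r)^\Lambda$ contains $\sum_{\lambda\in\Lambda}\delta_\lambda$. The decomposition in Proposition~\ref{prop:noblank} is $\Lambda$-equivariant, and $\Lambda$ acts on $\omega_{x,r}$ by the sign character, whatever $X$ is. Lemmas~\ref{lem:weights} and~\ref{lem:twins} therefore give a nonzero $t\in F_{G,r}(G',r')^\Lambda$. Its support is a nonempty closed set $\Sigma$ of bijections from $G'$ to $G$ taking $r'$ to $r$.

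Let $\Gamma$ be the union of the sets $(\Sigma\Sigma')^m$ for $m\geq1$. It is a nonempty subset of a finite group that is stable under products, so it is a group. It fixes $r$, and it is closed by Lemma~\ref{lem:closed}(1).

Choose $\sigma\in\Sigma$ and $\sigma'\in\Sigma'$. Suppose that $\sigma$ sends an edge $uv$ of $G'$ to a pair $a,b$ that is not adjacent in $G$. Then $\sigma\tau_{uv}\in\Sigma$, and hence
\[
\tau_{ab}=(\sigma\tau_{uv}\sigma')(\sigma\sigma')^{-1}\in\Gamma .
\]
By Lemma~\ref{lem:closed}(2), $a$ and $b$ lie in a homogeneous set that avoids $r$. This set induces a complete multipartite graph, so $a$ and $b$ have the same neighbors inside it as well as outside it. Thus they are twins. The invariance of $t$ gives
\[
t(\sigma\tau_{uv})=t(\tau_{ab}\sigma)=t(\sigma),
\]
whereas \eqref{R2} gives $t(\sigma\tau_{uv})=-t(\sigma)$. This contradicts $t(\sigma)\neq0$. So $\sigma$ is an embedding. The graphs have equally many edges, and therefore $\sigma$ is an isomorphism.
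\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:planar}]
The graph $K_4$ is determined by its numbers of vertices and edges, so assume $G\not\cong K_4$. The graph $G-r$ is $2$-connected. Each of its vertices of degree two is adjacent to $r$ and has degree three in $G$. If $G-r$ were a cycle or $\theta_0$, there would be at least four such vertices, and $r$ would not have minimum degree. This verifies hypothesis (1).

Let $Q$ be a homogeneous set avoiding $r$. Hypothesis (2) is trivial when $|Q|\leq2$, so assume $|Q|\geq3$. Then $G$ is not prime. Let $N$ be the set of vertices outside $Q$ that are adjacent to all of $Q$. It is nonempty, because $G$ is connected. If $G$ is triangle-free, it follows that $Q$ is independent.

If $G$ is planar, then $|N|\leq2$, since $G$ contains no $K_{3,3}$. By $3$-connectedness, $V(G)=Q\cup N$. Hence $r\in N$ and $\deg r\geq n-2$. As $r$ has minimum degree, every vertex has at most one non-neighbor. So $G$ is complete multipartite, and so is the subgraph induced by $Q$.
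\end{proof}

\begin{thebibliography}{BCDP25}

\bibitem[ADK23]{ADK} N.~Alon, C.~Defant and N.~Kravitz, \emph{Typical and extremal aspects of friends-and-strangers graphs}, J. Combin. Theory Ser. B \textbf{158} (2023), 3--42.

\bibitem[BCDP25]{BCDP} A.~Banerjee, A.~Chakraborty, S.~K.~Das and P.~Paul, \emph{A spanning tree model for chromatic homology}, arXiv:2504.00834.

\bibitem[BPR00]{BPR} B.~Bollob\'as, L.~Pebody and O.~Riordan, \emph{Contraction--deletion invariants for graphs}, J. Combin. Theory Ser. B \textbf{80} (2000), 320--345.

\bibitem[BS12]{BS} V.~Baranovsky and R.~Sazdanovi\'c, \emph{Graph homology and graph configuration spaces}, J. Homotopy Relat. Struct. \textbf{7} (2012), 223--235.

\bibitem[CCR08]{CCR} M.~Chmutov, S.~Chmutov and Y.~Rong, \emph{Knight move in chromatic cohomology}, European J. Combin. \textbf{29} (2008), 311--321.

\bibitem[DK21]{DK} C.~Defant and N.~Kravitz, \emph{Friends and strangers walking on graphs}, Comb. Theory \textbf{1} (2021); arXiv:2009.05040.

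\bibitem[EH07]{EH} M.~Eastwood and S.~Huggett, \emph{Euler characteristics and chromatic polynomials}, European J. Combin. \textbf{28} (2007), 1553--1560.

\bibitem[Fri08]{Fri} J.~Friedman, \emph{A proof of Alon's second eigenvalue conjecture and related problems}, Mem. Amer. Math. Soc. \textbf{195} (2008), no.~910.

\bibitem[HR05a]{HR1} L.~Helme-Guizon and Y.~Rong, \emph{A categorification for the chromatic polynomial}, Algebr. Geom. Topol. \textbf{5} (2005), 1365--1388.

\bibitem[HR05b]{HR2} L.~Helme-Guizon and Y.~Rong, \emph{Graph cohomologies from arbitrary algebras}, arXiv:math/0506023.

\bibitem[Lov67]{Lov} L.~Lov\'asz, \emph{Operations with structures}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 321--328.

\bibitem[LS17]{LS} A.~Lowrance and R.~Sazdanovi\'c, \emph{Chromatic homology, Khovanov homology, and torsion}, Topology Appl. \textbf{222} (2017), 77--99.

\bibitem[PPS09]{PPS} M.~Pabiniak, J.~Przytycki and R.~Sazdanovi\'c, \emph{On the first group of the chromatic cohomology of graphs}, Geom. Dedicata \textbf{140} (2009), 19--48.

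\bibitem[Prz10]{Prz} J.~Przytycki, \emph{When the theories meet: Khovanov homology as Hochschild homology of links}, Quantum Topol. \textbf{1} (2010), 93--109.

\bibitem[SS18]{SS} R.~Sazdanovi\'c and D.~Scofield, \emph{Patterns in Khovanov link and chromatic graph homology}, J. Knot Theory Ramifications \textbf{27} (2018); arXiv:1801.01225.

\bibitem[Sul77]{Sul} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 269--331.

\bibitem[Wal26]{Wal} J.~Walters, \emph{Edge-span Chern algebras of graphical configuration spaces}, arXiv:2607.29483.

\bibitem[Wil74]{Wil} R.~M.~Wilson, \emph{Graph puzzles, homotopy, and the alternating group}, J. Combin. Theory Ser. B \textbf{16} (1974), 86--96.

\bibitem[Wor99]{Wor} N.~C.~Wormald, \emph{Models of random regular graphs}, in: Surveys in Combinatorics 1999, London Math. Soc. Lecture Note Ser. \textbf{267}, Cambridge Univ. Press, 1999, 239--298.

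\end{thebibliography}

\end{document}
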